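\documentclass[10pt,reqno]{article}
\usepackage{fullpage,times}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
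\newcommand{\LL}{\mathbb{L}}
\newcommand{\sexp}{\mathscr{E}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Mean field games with absorption, common noise and private monitoring:\\ strong equilibria and Gaussian sunspots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean field games with absorption and common noise in which each player observes only her own state, possibly including noisy signals on the rest of the system. We prove that equilibria exist without monotonicity, convexity or smallness conditions, and we identify the additional randomness of weak solutions. It consists of Gaussian sunspots, which the players observe with correlations taken from an explicit discrete set. In dimension one this set is $\{\rho,\rho^2,\rho^3,\dots\}$, where $\rho$ is the correlation between the noise of a player and the common noise. These equilibria are exactly the limits of approximate Nash equilibria of the $N$-player game. Every power of $\rho$ is needed, and no other correlation can be allowed. When the common noise acts on the players only through drifts and payoffs, the set is empty: strong equilibria exist, and all limits are strong. This applies to the bank run model of Burzoni and Campi under private monitoring, with no smoothing of the withdrawals.
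\end{abstract}

\section{Introduction}

When the players of a mean field game are exposed to a common noise, the distribution of the population is random, and one would like it to be a function of that noise. Equilibria with this property are called \emph{strong}. The compactness method of Carmona, Delarue and Lacker \cite{CDL16} yields only \emph{weak} equilibria, in which the distribution may depend on additional randomness of an unspecified nature. Weak equilibria also describe the limits of the $N$-player games \cite{L16,LL23}. Strong ones are known to exist under special structure, such as monotonicity \cite{Ahuja,BHYY,CDL16}, translation invariance \cite{LW}, strategic complementarities \cite{CDL17}, or conditioning on the current value of the noise instead of its path \cite{TW}. Burzoni and Campi \cite{BC} brought the weak theory to the games with absorption of \cite{CF18,CGL}, in order to treat a model of bank run. After smoothing the effect of withdrawals, they obtain a weak equilibrium and approximate Nash equilibria. They leave aside strong equilibria and the convergence of $N$-player equilibria.

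In the weak theory every player sees the common noise. Depositors, however, seldom know the true value of their bank, and imperfect monitoring is proposed in \cite[Section 2.1]{BC} as a reading of the model. In this paper we study the game under \emph{private monitoring}: a player observes the path of her own state and nothing else. Information of this kind appears in the bank run model of \cite{CDL17}, where it is handled through complementarities. Other forms of partial information are considered in \cite{Bertucci,SC,SZ}. We know of no general existence or limit theorem for such games in continuous time with common noise. The additional randomness of a weak limit is now neither public nor private, and the limit game is not defined until one knows what a player learns about it. Moreover, if the common noise enters the states additively, the joint law of the observations of two players is singular with respect to the product of its marginals. The theory of Bayesian games of Milgrom and Weber \cite{MW} then does not apply.

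\medskip\noindent Our results are the following.
\begin{itemize}
\item \emph{Existence of equilibria} (Theorem \ref{thm:existence}). There is an equilibrium in which the mean field is a function of the common noise and of countably many Gaussian processes with independent increments. These \emph{sunspots} enter neither dynamics nor payoffs. Each is observed through a private Gaussian signal, with a correlation in a discrete set $\Sigma$ that depends only on the volatility matrices.
\item \emph{Strong equilibria} (Theorem \ref{thm:existence} and Corollary \ref{cor:bank}). If the common noise reaches the players only through drifts and payoffs, then $\Sigma$ is empty and a strong equilibrium exists. This covers the bank run model with instantaneous withdrawals and signals of any finite precision.
\item \emph{The limit of the $N$-player game} (Theorem \ref{thm:limit} and Proposition \ref{prop:sharp}). The limit points of approximate Nash equilibria are exactly the above equilibria. In dimension one, this statement fails if a point is removed from $\Sigma$ or added to it.
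\end{itemize}
All three concern private monitoring, and strategies may be privately randomized. We make no claim on strong equilibria under full information, and for $\Sigma\neq\emptyset$ we do not decide whether an equilibrium without sunspots always exists.

The reason for the Gaussian structure is as follows. Averaging over the idiosyncratic noise damps the $k$-th Wiener chaos of a strategy geometrically in $k$, so only polynomials of bounded degree can move the population. Such polynomials split into pieces that are asymptotically Gaussian by the fourth moment theorem \cite{NP05,PT}. Decompositions of this type are due to De and Servedio \cite{DS}; see also \cite{HMP}. De, Mossel and Neeman \cite{DMN} applied them to correlated Gaussian sources in a static problem. We need a version which respects the filtration and keeps track of all the deviations of a player. The description of strategies follows Fleming and Pardoux \cite{FP}, and our entropy estimate uses the method of \cite{JW,L18}. Privately observed sunspots have been postulated in economics, see e.g.\ \cite{Angeletos}; here they are derived from the $N$-player game.

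Section \ref{sec:bank} presents the model of bank run. Section \ref{sec:MFG} contains the general framework and the statements. Existence is proved in Section \ref{sec:existence}, and the $N$-player game is treated in Section \ref{sec:nash}. The facts on Wiener chaos that we use are stated in the Appendix.

\begin{notation}
We fix $T>0$ and a compact metric space $A$. We write $\cC^d=C([0,T];\R^d)$, $\lambda=dt+\delta_T$ and $\LL=L^2([0,T],\lambda;\R^p)$. The set $\Gamma$ of relaxed controls, i.e., measures $q=dt\,q_t(da)$ on $[0,T]\times A$ with $q_t$ a probability, is compact and metrizable for weak convergence. The restriction of a path or a control to $[0,t]$ is denoted by $x^t$ or $q^t$. All $\sigma$-fields are completed. A random element of $\LL$, $L^2([0,T];\R^d)$ or $\Gamma$ is adapted if, for each $t$, its restriction to $[0,t]$ is measurable at time $t$. We then use a progressive representative.
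\end{notation}

\section{A motivating example: a bank run with private monitoring}\label{sec:bank}

A bank has $N$ depositors. The state $X^i\in\R^d$ of depositor $i$ has her level of trust $Y^i$ as first coordinate, with $Y^i_0>0$. She withdraws when $Y^i$ reaches zero. Let $L^N_t$ be the fraction of depositors who have not withdrawn by time $t$, and let $S$ be the value of the bank. Following \cite{BC}, we take
\begin{equation}\label{eq:bank}
\begin{aligned}
dS_t&=b^0(t,S_t)\,dt+\varsigma\,dW^0_t+e^{rt}dL^N_t,\qquad S_0>0,\\
dX^i_t&=\big(\beta(t,X^i_t,S_t,L^N_t)+c(t,\alpha^i_t)\big)dt+\sigma\,dW^i_t .
\end{aligned}
\end{equation}
Here $\varsigma>0$, $r$ is the interest rate, $\sigma$ is invertible and the initial states are i.i.d. The functions $b^0,\beta,c$ are bounded and continuous, and $b^0,\beta$ are Lipschitz in $(S,L)$. Put
\[
\theta^i=\inf\{t: Y^i_t\le0\}\wedge T,\qquad \tau^0=\inf\{t\le T: S_t\le 0\},
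\]
with $\inf\emptyset=\infty$. Given $D_0>0$ and a continuous function $f$, depositor $i$ maximizes the expectation of
\begin{equation}\label{eq:bankpayoff}
1_{\{\theta^i<\tau^0\}}\big(e^{r\theta^i}D_0\wedge S_{\theta^i}\big)+\int_0^{\theta^i\wedge\tau^0}f(t,\alpha^i_t)\,dt .
\end{equation}
Her control may depend on the past of $X^i$ and on her own past actions.

\subsection{Discussion of the model}

\begin{itemize}
\item \emph{Signals}. The other coordinates of $X^i$ describe what the depositor hears. For instance, one may have dynamics $L^N_tdt+\varepsilon\,dW^{i,2}_t$ and another $\arctan(S_t)dt+\varepsilon\,dW^{i,3}_t$. Any $\varepsilon>0$ is allowed. Default ends the game for everybody, so it makes no difference whether it is observed.
\item \emph{Withdrawals}. The theorems of \cite{BC} replace $dL^N$ by a convolution with a smooth kernel. We keep \eqref{eq:bank} as it stands.
\item \emph{Sources of correlation}. In \eqref{eq:bank} the common noise reaches $X^i$ through the drift. In the general model of \cite{BC} it is added directly to the states. The two cases lead to different answers.
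\end{itemize}

\section{MFG with common noise and private monitoring}\label{sec:MFG}

Let $\sigma\in\R^{d\times d}$ be invertible and let $\sigma^0\in\R^{d\times d_0}$ be arbitrary. Let $\xi$ be an initial condition and $W,W^0$ Brownian motions of dimensions $d,d_0$, all independent. We set
\[
\bar X_t=\xi+\sigma W_t+\sigma^0W^0_t .
\]
The players interact through the average of a statistic $h:[0,T]\times\cC^d\times\Gamma\to\R^p$. We regard $h(x,q)$ as an element of $\LL$, and we fix a closed bounded convex set $\cM\subset\LL$ containing all these elements. The two parts of the drift and the payoff are maps
\[
c:[0,T]\times A\to\R^d,\quad b:\cC^d\times\cC^{d_0}\times\cM\to L^2([0,T];\R^d),\quad \Phi:\cC^d\times\cC^{d_0}\times\cM\times\Gamma\to\R .
\]

\begin{assumption}\label{ass}
The following hold for some constant $K$.
\begin{enumerate}[label=\textnormal{\textbf{(H\arabic*)}},ref=(H\arabic*)]
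\item\label{H1} The maps $c,h,b,\Phi$ are Borel, $|c|,|h_t|,|b_t|,|\Phi|\le K$, and $c$ is continuous in $a$. The restrictions of $h$ and $b$ to $[0,t]$ are Borel functions of the restrictions of their arguments.
\item\label{H2} $\int_0^t|b_s(x,w,m)-b_s(x,w,m')|^2ds\le K\int_0^t|m_s-m'_s|^2ds$ for all $t,x,w,m,m'$.
\item\label{H3} Let $m$ be a random element of $\cM$ such that $\xi$, $W$ and $(W^0,m)$ are independent. Suppose that, for each $t$, the restriction $(W^0,m)^t$ is independent of the increments of $W^0$ after $t$. Then, almost surely, $(h,b,\Phi)$ is continuous at $(\bar X,W^0,m,q)$ for every $q\in\Gamma$.
\end{enumerate}
\end{assumption}

\begin{remark}
Condition \ref{H3} holds for continuous data, and its form leaves room for absorption. Let $\tau(x)$ be the exit time from an open set $\cO$, capped at $T$. The game of \cite{BC}, with interaction function $\mathsf h$ and smoothing kernel $\mathsf k$, corresponds to
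\[
h_t(x)=\Big(\mathsf h(x_t)1_{\{t<\tau\}},\ \mathsf k(0)1_{\{t<\tau\}}+\int_0^t\mathsf k'(t-s)1_{\{s<\tau\}}ds\Big),\qquad c(t,a)=b_2(t)a,
\]
\[
b_t=b_1(t,x_t,m^1_t)+\eta(t)m^2_t,\qquad \Phi=\int_{[0,\tau]\times A}f(t,x_t,m^1_t,a)\,dq+G(\tau,x_\tau).
\]
Suppose that these coefficients are bounded and continuous and that $b_1$ is Lipschitz in $m^1$. If $\cO$ is convex or has a $C^2$ boundary, then $\tau$ is almost surely continuous at $\bar X$, and Assumption \ref{ass} holds.
\end{remark}

We now describe the information of the representative player.

\begin{definition}
Let $\varrho\in[0,1)$ and let $v:[0,T]\to[0,\infty)$ be nondecreasing, with $v(0)=0$. A \emph{sunspot} with correlation $\varrho$ and clock $v$ is a centred Gaussian process $(Z,Z^0)$ with
\[
\E[Z_sZ_t]=\E[Z^0_sZ^0_t]=v(s\wedge t),\qquad \E[Z_sZ^0_t]=\varrho\,v(s\wedge t).
\]
A \emph{setup} is a probability space carrying $\xi,W,W^0$ and a family of sunspots $(Z^l,Z^{0,l})_{l\in\Lambda}$, all independent. The common filtration and the filtration of the player are
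\[
\cF^0_t=\sigma(W^0_s,Z^{0,l}_s: s\le t,\ l\in\Lambda),\qquad \cI_t=\sigma(\bar X_s,Z^l_s: s\le t,\ l\in\Lambda).
\]
A \emph{flow} is an $(\cF^0_t)$-adapted random element of $\cM$. A \emph{strategy} is a random probability $\kappa$ on $\Gamma$ such that $\int\varphi(q^t)\kappa(dq)$ is $\cI_t$-measurable for each $t$ and each bounded Borel $\varphi$.
\end{definition}

Thus $Z^{0,l}$ is the sunspot proper and $Z^l$ is the signal that the player receives about it. Given a strategy $\kappa$, we draw the control by passing to $\P^\kappa=\P(d\omega)\kappa(\omega,dq)$. Under $\P^\kappa$, the process $W$ is a Brownian motion for $\cF^0_T\vee\sigma(\xi,W^t,q^t)$. For a flow $m$ we define
\begin{equation}\label{eq:state}
X_t=\bar X_t+\int_{[0,t]\times A}c\,dq,\qquad \sexp^m_t=\sexp\Big(\int_0^\cdot\sigma^{-1}b_s(X,W^0,m)\cdot dW_s\Big)_t,\qquad \P^{\kappa,m}=\sexp^m_T\cdot\P^\kappa ,
\end{equation}
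where $\sexp$ is the stochastic exponential. By Girsanov's theorem,
\[
dX_t=\Big(b_t(X,W^0,m)+\int_Ac(t,a)q_t(da)\Big)dt+\sigma\,d\widetilde W_t+\sigma^0dW^0_t
\]
for a $\P^{\kappa,m}$-Brownian motion $\widetilde W$. Note that observing $X$ and $q$ is the same as observing $\bar X$ and $q$. The objective is
\[
J(\kappa,m)=\E^{\kappa,m}[\Phi(X,W^0,m,q)] .
\]
By Lemma \ref{lem:flow} below, there is exactly one flow $m=m^\kappa$ such that $m=\E^{\kappa,m}[h(X,q)\mid\cF^0_T]$. We put
\begin{equation}\label{eq:gap}
\Delta(\kappa)=\sup_{\kappa'}J(\kappa',m^\kappa)-J(\kappa,m^\kappa).
\end{equation}

Let $\rho_1^2,\dots,\rho_d^2$, with $\rho_j\in[0,1)$, be the eigenvalues of $(\sigma\sigma^\top+\sigma^0\sigma^{0\top})^{-1}\sigma^0\sigma^{0\top}$, and let
\[
\Sigma=\{\rho_{j_1}\cdots\rho_{j_k}: k\ge1,\ 1\le j_1,\dots,j_k\le d\}\setminus\{0\}.
\]

\begin{definition}
A strategy with $\Delta(\kappa)=0$ is an \emph{equilibrium} of its setup. It is a \emph{$\Sigma$-equilibrium} if the setup has at most countably many sunspots, all with correlations in $\Sigma$. It is a \emph{strong equilibrium} if there are no sunspots, so that $m^\kappa$ is adapted to $W^0$.
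\end{definition}

To see where the products come from, let $B=\rho W^0+\sqrt{1-\rho^2}\,W$. The centred and normalized sum of the squared increments of $B$ on a fine grid is nearly Gaussian and, in the weak limit, independent of $(W,W^0)$. Its correlation with the same statistic of $W^0$ is $\rho^2$.

\begin{theorem}\label{thm:existence}
Under Assumption \ref{ass}, there exists a $\Sigma$-equilibrium. In particular, if $\sigma^0=0$ there exists a strong equilibrium.
\end{theorem}

When $\sigma^0=0$ the common noise is still present, since $b$ and $\Phi$ depend on the path of $W^0$.

The $N$-player game has no sunspots. Let $(\xi^i,W^i)$ be independent copies of $(\xi,W)$, independent of $W^0$, and let $\bar X^i=\xi^i+\sigma W^i+\sigma^0W^0$. A strategy without sunspots is a function of $\bar X$. Given a profile $\boldsymbol\kappa=(\kappa^1,\dots,\kappa^N)$ of such strategies, draw the controls $q^i$ conditionally independently with laws $\kappa^i(\bar X^i)$. Define $X^i$ as in \eqref{eq:state}, and let
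\[
m^N=\frac1N\sum_{i=1}^Nh(X^i,q^i).
\]
The measure $\P^{\boldsymbol\kappa}$ has density
\begin{equation}\label{eq:densityN}
\prod_{i=1}^N\sexp\Big(\int_0^\cdot\sigma^{-1}b_s(X^i,W^0,m^N)\cdot dW^i_s\Big)_T
\end{equation}
with respect to this reference measure, and player $i$ receives $J^i(\boldsymbol\kappa)=\E^{\boldsymbol\kappa}[\Phi(X^i,W^0,m^N,q^i)]$. We write $[\boldsymbol\kappa^{-i},\kappa']$ for the profile in which she switches to $\kappa'$. A profile is an \emph{$\varepsilon$-Nash equilibrium} if no such switch increases $J^i$ by more than $\varepsilon$, for any $i$.

\begin{theorem}\label{thm:limit}
Let Assumption \ref{ass} hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $\boldsymbol\kappa_N$ be $\varepsilon_N$-Nash equilibria, with $\varepsilon_N\to0$. Then the laws of $(W^0,m^N)$ under $\P^{\boldsymbol\kappa_N}$ are relatively compact, and each limit point is the law of $(W^0,m^\kappa)$ for some $\Sigma$-equilibrium $\kappa$.
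\item For every $\Sigma$-equilibrium $\kappa$ there are symmetric $\varepsilon_N$-Nash equilibria, with $\varepsilon_N\to0$, under which $(W^0,m^N)$ converges in law to $(W^0,m^\kappa)$.
\item If $\kappa$ is a strong equilibrium, one can take the profile $(\kappa,\dots,\kappa)$ in \textnormal{(ii)}. If in addition $\Phi$ is uniformly Lipschitz in $m$, then $\varepsilon_N=O(N^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bank}
The mean field version of the game \eqref{eq:bank}--\eqref{eq:bankpayoff} has a strong equilibrium. The limit points of the law of $(W^0,L^N)$ under $\varepsilon_N$-Nash equilibria, $\varepsilon_N\to0$, are exactly the laws given by its strong equilibria.
\end{corollary}

\section{Existence of mean field equilibria}\label{sec:existence}

The main step is to describe the limit of an arbitrary sequence of strategies without sunspots. We construct one setup, with many sunspots, whose strategies are exactly these limits. We then show that flows and payoffs converge along with the strategies.

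\subsection{The flow generated by a strategy}

\begin{lemma}\label{lem:flow}
Let $W$ be a Brownian motion for a filtration $(\cG_t)$ to which $q$ is adapted, with $\xi$ measurable for $\cG_0$. Let $\sigma(W^0)\subset\cK\subset\cG_0$. Then the map $\Psi(m)=\E[\sexp^m_Th(X,q)\mid\cK]$ has exactly one fixed point among the $\cK$-measurable random elements of $\cM$. In a setup, under $\P^\kappa$ and with $\cK=\cF^0_T$, this fixed point is a flow.
\end{lemma}

\begin{proof}
Since $\E[\sexp^m_T\mid\cK]=1$, the map $\Psi$ takes values in $\cM$. In $\Psi(m)_t$ we may replace $\sexp^m_T$ by $\sexp^m_t$. Pinsker's inequality, conditionally on $\cK$, and \ref{H2} give for $\lambda$-a.e.\ $t$
\[
|\Psi(m)_t-\Psi(m')_t|^2\le K^2\,\E\Big[\sexp^m_t\int_0^t\big|\sigma^{-1}\big(b_s(X,W^0,m)-b_s(X,W^0,m')\big)\big|^2ds\,\Big|\,\cK\Big]\le C\int_0^t|m_s-m'_s|^2ds .
\]
Hence the Picard iterates converge and the fixed point is unique. In a setup, $\cI_t\vee\cF^0_t\vee\sigma(q^t)$ is independent of the increments of $W^0$ and of the $Z^{0,l}$ after $t$. If $m$ is a flow, then $\sexp^m_t$ and the restriction of $h(X,q)$ to $[0,t]$ are measurable for this $\sigma$-field. So $\Psi$ maps flows to flows.
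\end{proof}

\begin{lemma}\label{lem:remove}
Let $\Lambda'\subset\Lambda$, and let $\cF'$ be generated by $\xi,W,W^0$ and the sunspots in $\Lambda'$. Suppose that a strategy $\kappa$ depends only on $\bar X$ and on those $Z^l$ for which $l\in\Lambda'$ or the correlation is zero. Then $\tilde\kappa=\E[\kappa\mid\cF']$ is a strategy of the smaller setup, $m^{\tilde\kappa}=m^\kappa$ and $\Delta(\tilde\kappa)=\Delta(\kappa)$, each side being computed in its own setup.
\end{lemma}

\begin{proof}
The sunspots outside $\Lambda'$ are independent of $\cF'$. So for any strategy $\kappa'$, the average $\tilde\kappa'=\E[\kappa'\mid\cF']$ is a strategy of the smaller setup. It gives the same measure on $\cF'\vee\sigma(q)$ as $\kappa'$, so $J(\kappa',m^{\tilde\kappa})=J(\tilde\kappa',m^{\tilde\kappa})$. Under $\P^\kappa$, the family $(Z^{0,l})_{l\notin\Lambda'}$ is independent of $\cF'\vee\sigma(q)$. Therefore $m^{\tilde\kappa}$ solves the equation which defines $m^\kappa$. Both identities follow.
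\end{proof}

\subsection{The limit setup}\label{sec:limitsetup}

Fix a setup without sunspots. We add to it an independent uniform variable, so that for each strategy a control with that conditional law can be realized on it. Fix also a free ultrafilter $\cU$ on $\N$.

Consider all sequences $(F_n)$ of random elements of Polish spaces whose laws converge along $\cU$. Every tight sequence is of this kind. Finitely many such sequences converge jointly in law along $\cU$, as one sees by embedding the spaces in the Hilbert cube. Kolmogorov's extension theorem therefore provides a space $(\hat\Omega,\hat\P)$ with a random element $\Lim F_n$ for each sequence, the joint laws being the limits of the joint laws. This is a light version of the Loeb ultraproduct. We use the following consequences without further mention.
\begin{itemize}
\item If $\varphi$ is Borel and almost surely continuous at $\Lim F_n$, then $\Lim\varphi(F_n)=\varphi(\Lim F_n)$.
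\item If real variables $F_n$ are bounded in $L^2$, then $\hat\E[\Lim F_n]=\lim_\cU\E[F_n]$ and $\|\Lim F_n\|_2\le\lim_\cU\|F_n\|_2$.
\item Independence passes to the limit.
\end{itemize}
Constant sequences keep their names, so $\xi,W,W^0$ are defined on $\hat\Omega$. We let $\hat\cK$ be the $\sigma$-field generated by the variables $\Lim G_n$, with $G_n$ uniformly bounded and $W^0$-measurable. These variables form an algebra.

Choose a matrix $M$ such that $M(\sigma\sigma^\top+\sigma^0\sigma^{0\top})M^\top$ is the identity and $M\sigma^0\sigma^{0\top}M^\top=R^2$, where $R=\diag(\rho_1,\dots,\rho_d)$. Then $B=M(\bar X-\xi)$ is a standard Brownian motion. After adding to $W^0$ some components on which nothing depends, we may assume $d_0\ge d$. There is then a standard Brownian motion $B^0$, linear in $W^0$, such that $\E[B\mid W^0]=RB^0$. Let $H=L^2([0,T];\R^d)$, and let $I_k,I^0_k$ be the multiple integrals with respect to $B,B^0$. By Theorem \ref{thm:chaos}(c),
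\begin{equation}\label{eq:mehler}
\E[I_k(f)\mid W^0]=I^0_k(R^{\otimes k}f),\qquad f\in H^{\odot k}.
\end{equation}

For the fixed point argument we shall restrict the observation dates. Let $\pi$ be either $[0,T]$ or a finite subset containing $0$ and $T$. A \emph{$\pi$-strategy} is defined like a strategy, with $\sigma(\bar X_s:s\in\pi,\ s\le t)$ in place of $\cI_t$. We write $\Delta_\pi$ for \eqref{eq:gap} with the supremum taken over $\pi$-strategies.

Fix a sequence $(\pi_n)$ of such sets with mesh tending to zero; the choice $\pi_n=[0,T]$ is allowed. Let $H^t_n\subset H$ be the closed span of the functions $e_j1_{[0,s]}$, where $s\in\pi_n$, $s\le t$ and $(e_j)$ is the canonical basis. The orthogonal projection $E^n_t$ onto $H^t_n$ commutes with $R$, and $E^n_tf\to1_{[0,t]}f$ for each $f\in H$.

For $k\ge1$, let $\fH_k$ be the space of bounded sequences $f=(f_n)$ with $f_n\in(H^T_n)^{\odot k}$, endowed with the scalar product $k!\lim_\cU\langle f_n,g_n\rangle$ and taken modulo null sequences. This is an ultraproduct of Hilbert spaces, hence a Hilbert space. By Theorem \ref{thm:chaos}(a), the maps
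\[
I(f)=\Lim I_k(f_n),\qquad I^0(f)=\Lim I^0_k(f_n)
\]
extend to isometries from $\bigoplus_k\fH_k$ into $L^2(\hat\Omega)$. Let $\bE_t$ and $\bR$ act on $\fH_k$ as $(E^n_t)^{\otimes k}$ and $R^{\otimes k}$. The $\bE_t$ are orthogonal projections, increasing from $\bE_0=0$ to the identity. The self-adjoint operator $\bR$ commutes with them, and its spectrum on $\fH_k$ is a finite subset of $\Sigma\cup\{0\}$. By \eqref{eq:mehler},
\begin{equation}\label{eq:cov}
\hat\E[I(f)I^0(g)]=\langle\bR f,g\rangle .
\end{equation}
Let $V_k\subset\fH_k$ be the orthogonal complement of all symmetrized products $g\odot g'$ with $g\in\fH_j$, $g'\in\fH_{k-j}$ and $0<j<k$. In particular $V_1=\fH_1$. The operators $\bE_t$ and $\bR$ are self-adjoint and map products to products, so they leave $V_k$ invariant. Put $V=\bigoplus_kV_k$.

\begin{proposition}\label{prop:gauss}
\begin{enumerate}[label=\textnormal{(\roman*)}]
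\item The variables $I(f),I^0(f)$, $f\in V$, and the processes $W,W^0$ are jointly Gaussian and independent of $\xi$.
\item For $f\in\bE_t\fH_k$, the variable $I(f)$ is measurable for $\cS_t:=\sigma(I(g):g\in\bE_tV)$. The same holds with $I^0$ in place of $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $f\in V_k$ and $0<j<k$. View $f_n$ as a Hilbert--Schmidt operator from $H^{\otimes j}$ to $H^{\otimes(k-j)}$. By symmetry of $f_n$, its operator norm $s_n$ is the supremum of $\langle f_n,g\odot g'\rangle$ over unit vectors $g\in(H^T_n)^{\odot j}$ and $g'\in(H^T_n)^{\odot(k-j)}$. Take nearly optimal vectors for each $n$. The definition of $V_k$ then gives $\lim_\cU s_n=0$. The contraction $f_n\otimes_jf_n$ is the kernel of the operator composed with its adjoint, so
\[
\lim_\cU\|f_n\otimes_jf_n\|\le\lim_\cU s_n\|f_n\|=0 .
\]
Now $I_k(f_n)$ and $I^0_k(f_n)$ are multiple integrals with respect to $(W,W^0)$. Their kernels come from $f_n$ through isometric embeddings of $H$, which preserve the norms of the contractions. Take finitely many of these variables and finitely many values of $W,W^0$. Choose a subsequence along which their joint law, their covariances and the norms of the contractions converge to their $\cU$-limits. By Theorem \ref{thm:chaos}(d), the limit law is Gaussian. Independence from $\xi$ holds for each $n$.

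(ii) We use induction on $k$, the case $k=1$ being trivial. The space $\bE_t\fH_k$ is the closed span of $\bE_tV_k$ and of the products $g\odot g'$ with $g\in\bE_t\fH_j$, $g'\in\bE_t\fH_{k-j}$. By Theorem \ref{thm:chaos}(b), the difference $I(g\odot g')-I(g)I(g')$ is a constant plus a finite sum of terms $I(u)$ with $u\in\bE_t\fH_i$, $i<k$. So $I(g\odot g')$ is $\cS_t$-measurable. Since $I$ is an isometry, the claim follows. The proof for $I^0$ is the same.
\end{proof}

We embed $H$ in $V_1$ by $f\mapsto(E^n_Tf)_n$. This subspace is invariant under $\bE_t$ and $\bR$, and $I$ is the Wiener integral of $B$ on it. Put $V'_1=V_1\ominus H$ and $V'_k=V_k$ for $k\ge2$. By Zorn's lemma, there is a maximal family $(f^l)_{l\in\Lambda}$ of nonzero eigenvectors of $\bR$, each in some $V'_k$, such that the spaces
\begin{equation}\label{eq:cyclic}
\overline{\operatorname{span}}\{\bE_tf^l:t\in[0,T]\},\qquad l\in\Lambda,
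\end{equation}
are mutually orthogonal. It can be chosen to extend any given family of this kind. These spaces span $\bigoplus_kV'_k$. Indeed, their orthogonal complement in $V'_k$ is invariant under $\bE_t$ and $\bR$, so it would contain a further eigenvector if it were not zero. Define
\[
Z^l_t=I(\bE_tf^l),\qquad Z^{0,l}_t=I^0(\bE_tf^l).
\]
By Proposition \ref{prop:gauss}(i) and \eqref{eq:cov}, these are independent sunspots. The $l$-th has clock $\|\bE_tf^l\|^2$, and its correlation is the eigenvalue of $f^l$, which lies in $\Sigma\cup\{0\}$. They are uncorrelated with $(W,W^0)$, hence independent of it. For $k\ge2$ this follows from the orthogonality of chaoses, and for $k=1$ from the fact that $f^l_n\to0$ weakly along $\cU$.

We call the result the \emph{limit setup}. In it, $\cI_t=\sigma(\xi)\vee\cS_t$ and $\cF^0_T\subset\hat\cK$. By Proposition \ref{prop:gauss}(ii), every variable $I^0(f)$ is $\cF^0_T$-measurable.

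\subsection{Convergence results}

Let $\cN$ be the $\sigma$-field generated by $W,W^0$ and the sunspots of the limit setup. Given $\pi_n$-strategies $\kappa^n$, realize controls $q^n$ with these conditional laws and set $q=\Lim q^n$. We say that $(\kappa^n)$ \emph{induces} the conditional law $\kappa$ of $q$ given $\sigma(\xi)\vee\cN$.

\begin{lemma}\label{lem:induce}
The induced $\kappa$ is a strategy of the limit setup. Moreover, $(\xi,B,q)$ and $\hat\cK$ are conditionally independent given $\cF^0_T$.
\end{lemma}

\begin{proof}
Fix $t$ and a bounded continuous function $\varphi$. Since $\kappa^n$ is a $\pi_n$-strategy,
\begin{equation}\label{eq:expansion}
\E[\varphi(\xi,(q^n)^t)\mid W,W^0]=\sum_{k\ge0}I_k(f_{k,n}),\qquad f_{k,n}\in(H^t_n)^{\odot k}.
\end{equation}
The orthogonal series $F=\sum_k\Lim I_k(f_{k,n})$ converges in $L^2$, as its partial sums have norm at most $\|\varphi\|_\infty$. By Proposition \ref{prop:gauss}(ii), $F$ is $\cS_t$-measurable.

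Let $\psi$ be a polynomial in the Gaussian variables which generate $\cN$. Then $\psi=\Lim\psi_n$, where the $\psi_n$ are bounded in every $L^p$ and lie in a fixed finite sum of chaoses of $(W,W^0)$. Only finitely many terms of \eqref{eq:expansion} are correlated with $\psi_n$, and therefore $\hat\E[\varphi(\xi,q^t)\psi]=\hat\E[F\psi]$. Polynomials are dense, so $\hat\E[\varphi(\xi,q^t)\mid\cN]=F$. Thus $(\xi,q^t)$ is conditionally independent of $\cN$ given $\cS_t$. It follows that the law of $q^t$ given $\sigma(\xi)\vee\cN$ is $\cI_t$-measurable, which is the first claim.

For the second, let $B^{(n)}$ be the linear interpolation of $B$ on $\pi_n$, so that $\Lim B^{(n)}=B$. Let $F_n=\varphi(\xi,B^{(n)},q^n)$ with $\varphi$ bounded and continuous. Expand $\E[F_n\mid W,W^0]$ as in \eqref{eq:expansion}, with $t=T$. By \eqref{eq:mehler},
\[
\Big\|\E[F_n\mid W^0]-\sum_{k<k_0}I^0_k(R^{\otimes k}f_{k,n})\Big\|_2\le\big(\max_j\rho_j\big)^{k_0}\|\varphi\|_\infty .
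\]
This bound is uniform in $n$, and it tends to zero as $k_0\to\infty$. So $\Lim\E[F_n\mid W^0]$ is $\cF^0_T$-measurable. Testing against the variables $\Lim G_n$ which generate $\hat\cK$ shows that it equals $\hat\E[\varphi(\xi,B,q)\mid\hat\cK]$.
\end{proof}

\begin{lemma}\label{lem:lift}
Every strategy of the limit setup is induced by a sequence of $\pi_n$-strategies.
\end{lemma}

\begin{proof}
Let $\mathfrak L$ be the set of random probabilities $\Lim\kappa^n$, with $\kappa^n$ a $\pi_n$-strategy. If a strategy $\kappa$ equals $\Lim\kappa^n$, then it is induced by $(\kappa^n)$. To see this, pass to the limit in $\E[\varphi(q^n)G_n]=\E[G_n\int\varphi\,d\kappa^n]$, where $\varphi$ is continuous and the $G_n$ are uniformly bounded functions of $(\xi,W,W^0)$. It thus suffices to show that every strategy is in $\mathfrak L$.

The set $\mathfrak L$ is closed for convergence in probability. Indeed, let $\mathsf d$ be a bounded metric for weak convergence, and let $\kappa_j=\Lim\kappa^n_j$ satisfy $\hat\E\,\mathsf d(\kappa_j,\kappa_{j+1})<2^{-j}$. Let $j(n)$ be the largest $j\le n$ such that $\E\,\mathsf d(\kappa^n_i,\kappa^n_{i+1})<2^{-i}$ for all $i<j$. Then $j(n)\to\infty$ along $\cU$, and $\hat\E\,\mathsf d(\Lim\kappa^n_{j(n)},\kappa_j)\le2^{1-j}$ for every $j$.

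Now let $\kappa$ be a strategy. Fix $j$, put $t_i=iT/j$, and fix a finite $1/j$-net in the space of probabilities on $A$. For $q\in\Gamma$, let $a_i$ be the first point of the net which is nearest to the average of $q_t$ over $(t_{i-1},t_i]$, and let $a_0$ be a fixed point of the net. Let $\gamma_j(q)$ be the control equal to $a_i$ on $(t_i,t_{i+1}]$. Then $\gamma_j(q)\to q$ for every $q$. So it is enough to treat the image of $\kappa$ under $\gamma_j$.

This image gives to $(a_1,\dots,a_{j-1})$ a weight
\[
\prod_ip_i(a_i\mid a_1,\dots,a_{i-1}),
\]
where each probability vector $p_i(\cdot\mid a_1,\dots,a_{i-1})$ is $\cI_{t_i}$-measurable. Approximate each of these finitely many vectors in probability by a continuous function, with values in the simplex, of $\xi$ and finitely many variables $I(f)$, $f\in\bigcup_k\bE_{t_i}V_k$. Replacing $I(f)$ by $I_k(f_n)$, with $f_n\in(H^{t_i}_n)^{\odot k}$, turns the approximation into a $\pi_n$-strategy. Hence the approximations belong to $\mathfrak L$.
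\end{proof}

\begin{proposition}\label{prop:conv}
Let $(\kappa^n)$ and $(\kappa'^n)$ be sequences of $\pi_n$-strategies which induce $\kappa$ and $\kappa'$, and let $m^n=m^{\kappa^n}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Lim m^n$ exists and equals $m^\kappa$.
\item The law of $(X,W^0,m^n,q)$ under $\P^{\kappa'^n,m^n}$ converges along $\cU$ to that of $(X,W^0,m^\kappa,q)$ under $\hat\P^{\kappa',m^\kappa}$, and the latter is carried by continuity points of $\Phi$. In particular $\lim_\cU J(\kappa'^n,m^n)=J(\kappa',m^\kappa)$.
\item $\lim_\cU\Delta_{\pi_n}(\kappa^n)=\Delta(\kappa)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The limit flow.} Let $X^n$ and $\sexp^n$ be the state and the terminal density given by $q^n$ and $m^n$. The $\sexp^n$ are bounded in $L^2$ by \ref{H1}. The map $q\mapsto\int_{[0,\cdot]\times A}c\,dq$ is continuous, so $X=\Lim X^n$ is related to $q=\Lim q^n$ by \eqref{eq:state}.

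As independence passes to the limit, $\xi$ is independent of $\hat\cK$, and $W$ is a Brownian motion for $\hat\cK\vee\sigma(\xi,W^t,q^t)$. By Girsanov's theorem, for any $\hat\cK$-measurable $m$ the laws of $(X,W^0,m)$ and $(\bar X,W^0,m)$ are equivalent. We may thus apply \ref{H3} with $X$ in place of $\bar X$. Taking $m$ deterministic, we get $\Lim h(X^n,q^n)=h(X,q)$.

Let $\Pi_j$ be finite rank orthogonal projections of $\LL$ increasing to the identity. Since $m^n=\E[\sexp^nh(X^n,q^n)\mid W^0]$,
\[
\lim_\cU\E\|m^n-\Pi_jm^n\|\le C\big(\hat\E\|h(X,q)-\Pi_jh(X,q)\|^2\big)^{1/2}\longrightarrow0,\qquad j\to\infty .
\]
Each sequence $(\Pi_jm^n)_n$ is tight, and the bounded Lipschitz metric on laws is complete. So the laws of $m^n$ converge along $\cU$. The limit $m=\Lim m^n$ is $\hat\cK$-measurable and has the independence properties listed in \ref{H3}. Hence $(h,b,\Phi)$ is almost surely continuous at $(X,W^0,m,q)$.

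\emph{The densities.} Put $u^n=\sigma^{-1}b(X^n,W^0,m^n)$. Then $\Lim u^n=u:=\sigma^{-1}b(X,W^0,m)$ in $L^2([0,T];\R^d)$. Let $\mathsf A_j$ replace a function, on each interval of the grid of step $T/j$, by its mean over the preceding interval, and by zero on the first one. The integral $\int\mathsf A_ju\cdot dW$ is a continuous function of $(u,W)$. By It\^o's isometry,
\[
\lim_\cU\E\Big|\int_0^T(u^n-\mathsf A_ju^n)\cdot dW\Big|^2=\hat\E\|u-\mathsf A_ju\|^2\longrightarrow0,\qquad j\to\infty .
\]
So $\Lim\int u^n\cdot dW=\int u\cdot dW$, and $\Lim\sexp^n=\sexp^m_T$.

\emph{Identification.} Test the equation for $m^n$ against uniformly bounded $W^0$-measurable variables and pass to the limit. We obtain
\begin{equation}\label{eq:biglimit}
m=\hat\E[\sexp^m_Th(X,q)\mid\hat\cK].
\end{equation}
As $W$ is a linear function of $(B,W^0)$, the variable $\sexp^{m^\kappa}_Th(X,q)$ is measurable for $\sigma(\xi,B,q)\vee\cF^0_T$. By Lemma \ref{lem:induce}, its conditional expectations given $\hat\cK$ and given $\cF^0_T$ agree. So $m^\kappa$ also solves \eqref{eq:biglimit}. Lemma \ref{lem:flow}, applied with $\cK=\hat\cK$, gives $m=m^\kappa$. This proves (i).

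\emph{Payoffs.} The continuity statement of the first step and the whole second step remain valid when $q^n$ is drawn from $\kappa'^n$ and the flows $m^n$ are kept. This gives (ii). For (iii), let first $\kappa'^n$ be $1/n$-optimal against $m^n$. By (ii) and Lemma \ref{lem:induce}, $\lim_\cU\Delta_{\pi_n}(\kappa^n)\le\Delta(\kappa)$. The reverse inequality follows from (ii) and Lemma \ref{lem:lift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}

\emph{Finitely many observation dates.} Let $\pi$ be finite. Identify a $\pi$-strategy with the law of $(\bar X,q)$. These laws form a nonempty, convex and tight set. It is also closed. Indeed, convergence implies that $\int\varphi(q^t)\kappa^n(dq)$ converges weakly in $L^2$ for continuous $\varphi$, and weak limits preserve measurability.

We claim that $(\kappa',\kappa)\mapsto J(\kappa',m^\kappa)$ is continuous on this compact set. Let $\kappa^n\to\kappa$ and $\kappa'^n\to\kappa'$, and use the limit setup with $\pi_n=[0,T]$. For each $k$, the kernels $f_{k,n}$ in \eqref{eq:expansion} now stay in a fixed finite-dimensional space. So $\Lim I_k(f_{k,n})$ is a polynomial in $(B_s)_{s\in\pi}$. The proof of Lemma \ref{lem:induce} then shows that the induced strategies depend on $\bar X$ only. They are therefore $\kappa$ and $\kappa'$. By Proposition \ref{prop:conv}(ii) and Lemma \ref{lem:remove},
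\[
\lim_\cU J(\kappa'^n,m^{\kappa^n})=J(\kappa',m^\kappa).
\]
The same is true for every subsequence, which proves the claim.

Since $J$ is affine in $\kappa'$, the best response correspondence has a closed graph and nonempty convex values. By the Kakutani--Fan--Glicksberg theorem, there is a $\pi$-strategy with $\Delta_\pi=0$.

\emph{Passage to the limit.} Let now $\pi_n$ be the dyadic grids, and choose $\pi_n$-strategies with $\Delta_{\pi_n}(\kappa^n)=0$. By Proposition \ref{prop:conv}(iii), the induced strategy $\kappa$ is an equilibrium of the corresponding limit setup. Being a random element of a Polish space, $\kappa$ depends on at most countably many sunspots. Let $\Lambda'$ consist of those among them whose correlation is not zero. Lemma \ref{lem:remove} gives a $\Sigma$-equilibrium. If $\sigma^0=0$, then $\Sigma$ is empty and this equilibrium is strong.\qed

\section{Approximate Nash equilibria}\label{sec:nash}

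Under private monitoring, the empirical flow is close to a function of $W^0$, uniformly over all profiles. This reduces Theorem \ref{thm:limit} to the results of Section \ref{sec:existence}. From now on $\pi_n=[0,T]$.

\subsection{Uniform approximation}

\begin{proposition}\label{prop:chaos}
There are a constant $C$ and numbers $\delta_N\to0$ with the following property. For every profile $\boldsymbol\kappa$, with average $\bar\kappa=\frac1N\sum_j\kappa^j$, every player $i$ and every strategy $\kappa'$,
\[
\E^{\boldsymbol\kappa}\|m^N-m^{\bar\kappa}\|^2\le\frac CN,\qquad\big|J^i([\boldsymbol\kappa^{-i},\kappa'])-J(\kappa',m^{\bar\kappa})\big|\le\delta_N .
\]
If $\Phi$ is uniformly Lipschitz in $m$, one can take $\delta_N=CN^{-1/2}$.
\end{proposition}

\begin{proof}
Write $\bar m=m^{\bar\kappa}$ and $\P_1=\P^{[\boldsymbol\kappa^{-i},\kappa']}$. Define $\Q$ in the same way, with $\bar m$ in place of $m^N$ in all the factors of \eqref{eq:densityN}. Define $\P_2$ by making this replacement in the $i$-th factor only. Let $\cG_t$ be generated by the whole path of $W^0$ and by all the $\xi^j,W^j,q^j$ up to time $t$.

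Under $\Q$, the pairs $(X^j,q^j)$ are conditionally independent given $W^0$. The map $\Psi$ of Lemma \ref{lem:flow} is affine in the strategy, and $\bar m$ is its fixed point for $\bar\kappa$. Hence $|\E^\Q[m^N_t\mid W^0]-\bar m_t|\le2K/N$. By Hoeffding's inequality, there is $\gamma>0$, depending only on $K$ and $p$, such that
\[
\E^\Q\exp\big(\gamma N|m^N_t-\bar m_t|^2\big)\le2\qquad\text{for $\lambda$-a.e.\ }t .
\]
Put $e(t)=\E^{\P_1}|m^N_t-\bar m_t|^2$, and let $\cH_t$ denote relative entropy on $\cG_t$. The variational inequality for the entropy, Girsanov's theorem and \ref{H2} give
\[
\gamma Ne(t)\le\log2+\cH_t(\P_1\mid\Q)\le\log2+CN\int_0^te(s)ds .
\]
By Gronwall's lemma, $e\le C/N$. The choice $\kappa'=\kappa^i$ gives the first estimate.

The measures $\P_1$ and $\P_2$ differ in one drift only. So $\cH_T(\P_1\mid\P_2)\le C\int_0^Te\,ds\le C/N$, and their total variation distance is at most $CN^{-1/2}$. Under the reference measure, the $W^j$ with $j\ne i$ remain Brownian when $(\xi^i,W^i,q^i)$ is added to $\cG_0$. The product of the factors with $j\neq i$ thus has conditional mean one given $(W^0,\xi^i,W^i,q^i)$. It follows that the $\P_2$-law of $(X^i,W^0,\bar m,q^i)$ is the law of $(X,W^0,\bar m,q)$ under $\P^{\kappa',\bar m}$. Therefore
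\[
\big|J^i([\boldsymbol\kappa^{-i},\kappa'])-J(\kappa',\bar m)\big|\le CN^{-1/2}+\E^{\P_1}\big|\Phi(X^i,W^0,m^N,q^i)-\Phi(X^i,W^0,\bar m,q^i)\big| .
\]
This settles the Lipschitz case.

In general, suppose that the last term stays away from zero along some sequence of profiles, players and deviations with $N\to\infty$. By Proposition \ref{prop:conv}(ii), the $\P_2$-law of $(X^i,W^0,\bar m,q^i)$ converges along $\cU$ to a law carried by continuity points of $\Phi$. The $\P_1$-law has the same limit, and $m^N-\bar m\to0$ in $\P_1$-probability. By the continuous mapping theorem the last term tends to zero along $\cU$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:limit} and Corollary \ref{cor:bank}}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(i) If $\boldsymbol\kappa$ is an $\varepsilon$-Nash equilibrium, Proposition \ref{prop:chaos} gives
\[
J(\kappa^i,m^{\bar\kappa})\ge J(\kappa',m^{\bar\kappa})-\varepsilon-2\delta_N
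\]
for all $i$ and $\kappa'$. Averaging over $i$, we get $\Delta(\bar\kappa)\le\varepsilon+2\delta_N$. Now take any subsequence of $(\bar\kappa_N)$, and let $\kappa$ be the strategy that it induces. By Proposition \ref{prop:conv}, $\Delta(\kappa)=0$, and $(W^0,m^{\bar\kappa_N})$ converges in law to $(W^0,m^\kappa)$ along a further subsequence. By Proposition \ref{prop:chaos}, so does $(W^0,m^N)$. As in the proof of Theorem \ref{thm:existence}, Lemma \ref{lem:remove} turns $\kappa$ into a $\Sigma$-equilibrium with the same flow.

(ii) Let the sunspots of the given equilibrium be indexed by integers $l$, with clocks $v_l\not\equiv0$ and correlations $\varrho_l$. We first realize them in the limit setup. Choose increasing finite partitions of $[0,T]$, with mesh tending to zero, whose union contains every discontinuity point of every clock. Consider the $n$-th partition. In each cell $(s,s')$ and for each $l\le n$, choose $n$ intervals, in such a way that all the chosen intervals are disjoint and have total length at most $1/n$.

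Write $\varrho_l=\rho_{j_1}\cdots\rho_{j_k}$. For an interval $P$ assigned to $l$, let $u_P$ be the symmetrization of $e_{j_1}1_P\otimes\dots\otimes e_{j_k}1_P$, normalized so that $\E[I_k(u_P)^2]=1$. Set
\[
f^l_n=\sum_{(s,s')}\Big(\frac{v_l(s')-v_l(s)}{n}\Big)^{1/2}\sum_Pu_P ,
\]
where the inner sum runs over the $n$ intervals of the cell that are assigned to $l$.

Clearly $\bR f^l=\varrho_lf^l$. The identity $k!\,\|(E^n_t)^{\otimes k}f^l_n\|^2=v_l(t)$ holds at partition points. By monotonicity, $\|\bE_tf^l\|^2=v_l(t)$ for all $t$. The spaces \eqref{eq:cyclic} are orthogonal because the supports are disjoint. If $k\ge2$, the operators considered in the proof of Proposition \ref{prop:gauss} are block diagonal, with blocks of norm $O(n^{-1/2})$. So $f^l\in V_k$. If $k=1$, the support of $f^l_n$ has measure at most $1/n$, so $f^l$ is orthogonal to $H$. We may therefore include the $f^l$ in the family of Section \ref{sec:limitsetup}.

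The limit setup now contains a copy of the given one. By Lemma \ref{lem:remove}, the copy of $\kappa$ is an equilibrium of the limit setup, with the same flow. By Lemma \ref{lem:lift} and Proposition \ref{prop:conv}, after extracting and relabelling a subsequence, there are strategies $\kappa^N$ without sunspots such that $\Delta(\kappa^N)\to0$ and $(W^0,m^{\kappa^N})\to(W^0,m^\kappa)$ in law. By Proposition \ref{prop:chaos}, the profile $(\kappa^N,\dots,\kappa^N)$ is a $(\Delta(\kappa^N)+2\delta_N)$-Nash equilibrium, and its empirical flow has the same limit.

(iii) Take $\kappa^N=\kappa$ in the last step.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bank}]
The matrix $\sigma^0$ is zero in \eqref{eq:bank}, so we only have to check Assumption \ref{ass}. Let $y$ be the first coordinate of $x$, and let $h_t(x)=1_{\{\min_{s\le t}y_s>0\}}$. Let $\cM$ consist of the nonincreasing functions with values in $[0,1]$, taken right-continuous on $[0,T)$. Integrating by parts, we define $S=S(w,m)$ by
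\[
S_t-e^{rt}m_t=S_0-1+\int_0^t\big(b^0(s,S_s)-re^{rs}m_s\big)ds+\varsigma w_t ,
\]
where $S_0$ on the right is the given constant. By Gronwall's lemma, the left-hand side depends on $(w^t,m^t)$ in a Lipschitz way, for the uniform norm in $w$ and the $L^1(dt)$ norm in $m$. So $b_t=\beta(t,x_t,S_t,m_t)$ satisfies \ref{H1} and \ref{H2} and is continuous everywhere. The payoff $\Phi$ given by \eqref{eq:bankpayoff} is bounded.

Let $m$ be as in \ref{H3}, and let $\theta$ be the withdrawal time of $\bar X$, capped at $T$. The following hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item Either $y$ stays positive on $[0,T]$, or $0<\theta<T$, $y$ takes negative values immediately after $\theta$, and $m$ is continuous at $\theta$. The last property holds because $\theta$ is independent of $m$ and has no atom in $[0,T)$.
\item If $\tau^0<T$, then $S$ takes negative values immediately after $\tau^0$. Indeed $m$ is nonincreasing, so $S_{\tau^0+u}\le\|b^0\|_\infty u+\varsigma(W^0_{\tau^0+u}-W^0_{\tau^0})$, and the strong Markov property applies.
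\end{enumerate}
Let $(x^n,w^n,m^n,q^n)$ converge to a point satisfying (a) and (b). By (a), $h(x^n)\to h(x)$, $\theta^n\to\theta$ and $S^n_{\theta^n}\to S_\theta$. Monotonicity gives $\liminf m^n_{t_n}\ge m_t$ whenever $t_n\to t$. Hence $\liminf S^n_{t_n}\ge S_t$, and $\liminf\tau^{0,n}\ge\tau^0$. Also $S^n\to S$ at the continuity points of $m$ in $(0,T)$, so (b) gives $\tau^{0,n}\to\tau^0$ when $\tau^0<T$.

The integral in \eqref{eq:bankpayoff} therefore converges, and so does the first term if $\theta\ne\tau^0$. If $\theta=\tau^0$, then $S_\theta\le0$, and the first term is at most $(S^n_{\theta^n})^+\to0$. This proves \ref{H3}.
\end{proof}

\subsection{Sharpness of the set of correlations}

\begin{proposition}\label{prop:sharp}
Let $d=d_0=1$ and $\sigma^0\ne0$, so that $\Sigma=\{\rho^k:k\ge1\}$ with $\rho\in(0,1)$. For every $\varrho\in(0,1)$ there are a game with continuous data and an equilibrium with one sunspot of correlation $\varrho$, with the following property. Any $\Sigma$-equilibrium with the same law of $(W^0,m)$ has a sunspot of correlation $\varrho$.
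\end{proposition}

By Theorem \ref{thm:limit}, this law is a limit of approximate Nash equilibria if and only if $\varrho$ is a power of $\rho$. In that case it cannot be obtained from the other powers.

\begin{proof}
Take $T=1$, $A=[-1,1]$, $b=c=0$ and $h_t=\int_{[0,t]\times A}a\,dq$. Let $\cM$ be the set of functions bounded by one. Write $P_sg(z)=\E[g(sz+\sqrt{1-s^2}\,\zeta)]$, with $\zeta$ standard normal, and put
\[
g_t(z)=\tanh((1-t)z),\qquad \gamma_t(z)=\int_0^tP_{\varrho^2}g_s(z)\,ds .
\]
Then $\gamma_1$ is an increasing homeomorphism from $[-\infty,\infty]$ onto $[-1,1]$. Let $U(m)=\gamma_1^{-1}(m_1)$ and
\[
\Phi=-\int_{[0,1]\times A}\big(a-g_t(U(m))\big)^2dq .
\]
The unique best response to a flow $m$ is to play $\E[g_t(U(m))\mid\cI_t]$ for a.e.\ $t$. Take one sunspot with correlation $\varrho$ and clock $1_{(0,1]}$. The best response to $m=\gamma(Z^0_1)$ is $P_\varrho g_t(Z_1)$, whose conditional mean given $\cF^0_1$ is $P_{\varrho^2}g_t(Z^0_1)$. So this is an equilibrium.

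Consider a $\Sigma$-equilibrium with the same law of $(W^0,m)$. Then $U=U(m)$ is standard normal and independent of $W^0$, and $m=\gamma(U)$. Optimality and consistency give
\[
\E\big[\E[g_t(U)\mid\cI_t]\,\big|\,\cF^0_1\big]=P_{\varrho^2}g_t(U)\qquad\text{for a.e.\ }t .
\]
Divide by $1-t$ and let $t\uparrow1$. Both sides converge in $L^2$, and we get $\mathsf KU=\varrho^2U$, where $\mathsf K=\E[\E[\,\cdot\mid\cI_{1-}]\mid\cF^0_1]$.

By Theorem \ref{thm:chaos}(c), $\mathsf K$ preserves the $k$-th chaos of $(W^0,(Z^{0,l})_l)$ and has norm at most $\rho^{2k}$ on it. So $U$ has finitely many chaos components. By Theorem \ref{thm:chaos}(e), it lies in the first chaos. Being independent of $W^0$, it belongs to the orthogonal sum of the Gaussian spaces of the $Z^{0,l}$. On the $l$-th of these, $\mathsf K$ is $\varrho_l^2$ times an orthogonal projection, where $\varrho_l$ is the correlation. Hence $\varrho_l=\varrho$ for some $l$.
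\end{proof}

\appendix
\section{Results on Wiener chaos}

Let $I_k$ be the multiple integrals of an isonormal Gaussian process over a Hilbert space $H$. They are defined on the symmetric tensor powers $H^{\odot k}$, with $\E[I_k(f)^2]=k!\|f\|^2$. We write $f\otimes_ig$ for the contraction over $i$ variables and $f\tilde\otimes_ig$ for its symmetrization.

\begin{theorem}\label{thm:chaos}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Every square integrable functional of the process is an orthogonal sum $\sum_kI_k(f_k)$, and polynomials are dense among such functionals. On a finite sum of chaoses, the $L^p$ norms, $1\le p<\infty$, are equivalent.
\item $I_j(f)I_k(g)=\sum_{i=0}^{j\wedge k}i!\binom ji\binom kiI_{j+k-2i}(f\tilde\otimes_ig)$.
\item Let $\Pi$ be the orthogonal projection onto a closed subspace of $H$. The conditional expectation of $I_k(f)$, given the Gaussian variables indexed by that subspace, is $I_k(\Pi^{\otimes k}f)$.
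\item Suppose that the covariance matrix of $(I_{k_1}(f^1_n),\dots,I_{k_s}(f^s_n))$ converges, and that $\|f^j_n\otimes_if^j_n\|\to0$ for all $j$ and all $0<i<k_j$. Then this vector converges in law to a centred Gaussian vector.
\item A centred normal variable which lies in a finite sum of chaoses belongs to the first chaos.
\end{enumerate}
\end{theorem}

For (a)--(c) see \cite{Janson,NP12}. Part (d) is due to Nualart and Peccati \cite{NP05} and to Peccati and Tudor \cite{PT}; see \cite[Theorems 5.2.7 and 6.2.3]{NP12}. Part (e) follows from \cite[Theorem 6.12]{Janson}: if the highest nonzero component of $F$ has order $k\ge1$, then $\P(|F|>x)\ge\exp(-Cx^{2/k})$ for large $x$.

\end{document}
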